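\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cF}{\mathcal F}
\newcommand{\tF}{\tilde{\mathcal F}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Arc}{\operatorname{Arc}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\dex}{\operatorname{dex}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{{\times}}
\newcommand{\oo}{{\circ}}
\newcommand{\gt}{{>}}
\newcommand{\lt}{{<}}
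\newcommand{\st}[2]{{\overset{\times^{#1}}{#2}}}
\newcommand{\md}{\mathbf d}

\begin{document}

\title[A short proof of semisimplicity]{A short proof of the semisimplicity of the $DS$ functor for $\osp(M|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorelik and Heidersdorf showed that the Duflo--Serganova functor takes a simple finite-dimensional $\osp(M|2n)$-module to a semisimple and pure module, and they described the image by arc diagrams. We give a shorter proof of these results. Semisimplicity is deduced from the adjunction of translation functors, with no knowledge of the extension graph or of the composition factors of the image. The multiplicities are found without passing to the principal block, and their stated value is corrected in one case.
\end{abstract}

\subjclass[2020]{17B10, 17B20, 17B55}
\keywords{Duflo--Serganova functor, orthosymplectic Lie superalgebra, translation functors, purity, arc diagrams}

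\maketitle

\section{Introduction}

\subsection{The Duflo--Serganova functor}
An odd element $x$ of a Lie superalgebra $\fg$ with $[x,x]=0$ acts as a differential on every $\fg$-module $N$. The cohomology $\DS_x(N)$ is a module over $\fg_x:=\DS_x(\fg)$. This tensor functor was introduced in \cite{DS}. For $\fg=\osp(M|2n)$ one has $\fg_x\cong\osp(M-2r|2n-2r)$, where $r$ is the rank of $x$. The functor is not exact, which makes it hard to evaluate even on simple modules.

\subsection{Serganova's conjecture}
For basic classical $\fg$, Serganova \cite{S2} conjectured that $\DS_x(L)$ is semisimple whenever $L$ is simple and finite-dimensional. Heidersdorf and Weissauer \cite{HW} proved this for $\mathfrak{gl}(m|n)$, and Gorelik and Heidersdorf \cite{GH} proved it for $\osp(M|2n)$.

The proof in \cite{GH} has three stages. It first moves the problem to a principal block, through an equivalence of categories which must be shown to commute with $\DS_x$. It then finds the composition factors of $\DS_x(L)$ by recursions, whose initial values are taken from \cite{G1}. Finally it applies the theorem of \cite{G1} that the extension graph is bipartite, and sees that these factors cannot extend each other. Semisimplicity thus results from comparing two computations, and the survey \cite{GHSS} asks for a conceptual proof.

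Below we dispense with the first and third stages, and replace the second by a single recursion whose initial values are computed on the spot.

\subsection{Main steps and results}
Let $\fg=\osp(M|2n)$. We work with the category $\tF(\fg)$ of algebraic finite-dimensional modules. Besides classical facts on highest weights and central characters, we use two inputs, both of which are also used in \cite{GH}. One is the action of translation functors on simple modules, due to Gruson and Serganova (Proposition~\ref{GSrules}). The other is a list of basic properties of $\DS_x$ (see \ref{DSfacts}). No result of \cite{GH} or \cite{G1} is used.

\subsubsection{Multiplicities in rank one}
A dominant weight $\lambda$ has a core and an arc diagram $\Arc(\lambda)$, see Section~\ref{secdiag}. For even $M>0$ we write $\lambda^\sigma$ for its twist by the outer automorphism, and otherwise we put $\lambda^\sigma=\lambda$.

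\begin{thmA}
Let $x$ have rank one. Up to parity, $L(\nu)$ is a composition factor of $\DS_x(L(\lambda))$ if and only if $\lambda,\nu$ have the same core and $\Arc(\nu)$ arises from $\Arc(\lambda)$ by removal of a maximal arc. Let $e$ be the number of free places to the left of this arc. Then the factor occurs as $\Pi^eL(\nu)$. It occurs once if $e=0$ or $\lambda^\sigma\neq\lambda$, and twice otherwise.
\end{thmA}

This is the formula of \cite{GH}, with the correction explained in \ref{correction}. Translation functors reduce it to atypicality one. There the multiplicities form a non-negative harmonic function on a tree of type $A_\infty^\infty$ or $D_\infty$, so they are determined by one value, which is read off from a highest weight vector.

\subsubsection{Semisimplicity and the general case}
Each simple module $L$ has a sign $\dex(L)=-\dex(\Pi L)$, see \ref{dex}. Let $\cF_+(\fg)$ consist of the modules all of whose composition factors have sign $+1$. A module is \emph{pure} if $L$ and $\Pi L$ are never both among its composition factors.

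\begin{thmB}
Let $x$ have rank $r$ and let $L\in\tF(\fg)$ be simple.
\begin{enumerate}
\item[(i)] $\DS_x(L)$ is semisimple.
\item[(ii)] $\DS_x$ maps $\cF_+(\fg)$ to $\cF_+(\fg_x)$, and each simple object of $\cF_+(\fg_x)$ is a direct summand of the image of a simple object of $\cF_+(\fg)$. In particular $\DS_x(L)$ is pure.
\item[(iii)] Up to isomorphism, $\DS_r(L):=\DS_x(L)$ depends only on $r$, and $\DS_{r+1}(L)\cong\DS_1(\DS_r(L))$.
\end{enumerate}
\end{thmB}

Part (ii) is the sense in which we read the equality $\DS_x(\cF_+(\fg))=\cF_+(\fg_x)$ of \cite{GH}. Theorem A and part (iii) give $\DS_x(L)$ in every rank.

The main new point is the proof of (i). A pattern $\xx\oo$ in a weight diagram is detected by a translation functor which lowers atypicality. We show that a non-split extension either stays non-split under one of these functors, or survives two of them whose patterns overlap. Inside $\DS_x(L)$ the first possibility is excluded by induction. The second is excluded because both patterns would have to occur in the diagram of $L$. This argument (\ref{criterion}--\ref{ss}) does not depend on Section~\ref{secmult} and treats all ranks at once.

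\subsection{Earlier work}
Theorems A and B are due to \cite{GH}. The idea of computing multiplicities by shrinking a pattern $\xx\oo$ comes from \cite{HW}, \cite{EAS} and \cite{GH}. The spectral sequence in \ref{proofB} is used in \cite{HW}; see also \cite{G2}. Our words are a repackaging of the tailless weights of \cite{GS2} and of the maps $\operatorname{howl}$ and $\tau$ of \cite{GH}, and are close to the dotted cup diagrams of \cite{ES}. The structure of the projective modules in Lemma~\ref{proj} is well known (see \cite{Ge}, \cite{GS2}), and Lemma~\ref{anchor} uses the simplest case of the eigenspace functor of \cite{GS1}, \cite{S1}. The use of adjunction in Proposition~\ref{criterion} is modelled on familiar wall-crossing arguments in category $\mathcal O$.

\subsection{Index of definitions and notation}
The ground field is $\mathbb C$, the set $\mathbb N$ contains $0$, and $\Pi$ is the change of parity.

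\begin{center}
\begin{tabular}{ll}
$V$, $\Delta(\lambda)$, $L(\lambda)$, $\tF$, $\cF$, $\sigma$ & Section~\ref{secnot}\\
position, weight diagram, sign & \ref{wd}\\
core, atypicality, type $t$ & \ref{cores}\\
pair $(p,w)$, switch & \ref{words}\\
arcs, free places, $A\xrightarrow{e}A'$ & \ref{arcs}\\
$E_u$, $F_u$, $\sw$, support & \ref{trans}\\
moves, $B$-clear core & \ref{moves}\\
shrinking functors & \ref{shrinkdef}\\
$\md(\lambda,\nu)$ & \ref{DSfacts}\\
$\dex$ & \ref{dex}
\end{tabular}
\end{center}

\section{Notation}\label{secnot}

\subsection{Roots and weights}\label{roots}
Put $m=\lfloor M/2\rfloor$ and fix a Cartan subalgebra $\fh$. The natural module $V$ has the weights $\pm\eps_i$ ($i\le m$), $\pm\delta_j$ ($j\le n$) and, for odd $M$, the weight $0$, each with multiplicity one. All our weights lie in the lattice spanned by the $\eps_i$, which are even, and the $\delta_j$, which are odd. The Weyl group of $\fg_{\bar0}$ is $W$.

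We use the base of \cite{GS1}, which has as many odd roots as possible. Let $m,n>0$. For odd $M$ its last two roots are $\eps_m-\delta_n$ and $\delta_n$, and the coefficients of $\eps_m,\delta_n$ in $\rho$ are $-\frac12,\frac12$. For even $M$ the last two roots are $\delta_n\pm\eps_m$, and these coefficients are $0,0$.

\subsection{Categories}\label{cats}
Let $\tF=\tF(\fg)$ be the category of finite-dimensional weight modules with weights in the above lattice, and even morphisms. The remaining simple finite-dimensional modules are typical and are killed by $\DS_x$ for $x\ne0$, so we ignore them. One has $\tF=\cF\oplus\Pi\cF$, where in $\cF$ each weight vector has the parity of its weight.

We normalize the Verma module $\Delta(\lambda)$ and its simple quotient $L(\lambda)$ by the same parity rule, and call $\lambda$ \emph{dominant} if $\dim L(\lambda)<\infty$. Simple objects of $\tF$ have no self-extensions, since a lift of the highest weight vector generates a complement. We write $[N:L]=d_0+d_1\pi$, with $\pi^2=1$, if $N$ has $d_0$ composition factors $L$ and $d_1$ factors $\Pi L$.

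For even $M>0$, twisting by an element of $O(M)$ of determinant $-1$ takes $L(\lambda)$ to $L(\lambda^\sigma)$, where $\sigma$ changes the sign of $\eps_m$.

\section{Weights and diagrams}\label{secdiag}

\subsection{Weight diagrams}\label{wd}
Write $\lambda+\rho=\sum a_i\eps_i+\sum b_j\delta_j$. We call the $a_i,b_j$ the \emph{coordinates} of $\lambda$, and say that a coordinate $y$ lies at the \emph{position} $\lfloor|y|\rfloor\in\mathbb N$. Draw $\gt$ at the position of each $a_i$ and $\lt$ at the position of each $b_j$. Merge each couple $\gt,\lt$ in one position into $\xx$, and draw $\oo$ at the empty positions.

If $\lambda$ is dominant, each position $u>0$ holds exactly one symbol. The zero position holds any number of $\xx$ and at most one of $\gt,\lt$, with $\lt$ excluded for even $M$. In two cases the diagram also gets a \emph{sign}.
\begin{itemize}
\item If $M>0$ is even and the zero position is empty, it gets the sign of $a_m$. This is precisely the case $\lambda^\sigma\neq\lambda$.
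\item If $M$ is odd and the zero position holds only $\xx^q$ with $q>0$, it gets $+$ if some $a_i$ equals $\frac12$, and $-$ otherwise.
\end{itemize}
The dominant weights correspond bijectively to such diagrams with the right numbers of symbols \cite[Sections 5, 6]{GS1}.

\subsection{Cores}\label{cores}
The \emph{core} of any weight is the function
$$c(u)=\#\{i:\ a_i\text{ lies at }u\}-\#\{j:\ b_j\text{ lies at }u\}.$$
It depends only on the central character, so $\tF=\bigoplus_c\tF^c$. For a dominant weight it records the \emph{core symbols} $\gt,\lt$. All simple modules in $\tF^c$ have the same number of symbols $\xx$, the \emph{atypicality}. If this is zero, then $\tF^c$ is semisimple, its simple objects are $L(\nu)$ and $L(\nu^\sigma)$ up to parity, and \cite{K}
\begin{equation}\label{kac}
\ch L(\nu)=\sum_{g\in W}\sgn(g)\ch\Delta(g(\nu+\rho)-\rho).
\end{equation}
As in \cite{GH}, a core has \emph{type} $t=1$ if $M$ is odd. For even $M$ it has type $t=2$ if there is $\gt$ at the zero position, and type $t=0$ if there is not.

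\subsection{Words}\label{words}
To a dominant weight we attach a \emph{pair} $(p,w)$, where $p\in\mathbb N$ and $w=w_0w_1\cdots$ is a word in $\xx,\oo$. To get $w$, read the diagram from left to right and skip the core symbols. The zero position is read by the following table, which also defines $p$.
$$\begin{array}{l|c|c}
\text{zero position}&p&\text{letter}\\ \hline
\oo&0&\oo\\
\xx^q\text{ with a core symbol, }q\ge0&q&\text{none}\\
-\xx^q\ \ (t=1)&q&\oo\\
+\xx^q\ \ (t=1),\quad \xx^q\ \ (t=0)&q-1&\xx
\end{array}$$
The indices of the letters are called \emph{places}. A dominant weight is determined up to $\sigma$ by its core and its pair. For $t=0$ only pairs with $p=0$ or $w_0=\xx$ occur.

The \emph{switch} is the involution of pairs which exchanges $(p,\xx w')$ with $(p+1,\oo w')$ and fixes $(0,\oo w')$. For $t=1,2$ let $\lambda^{\sw}$ be the weight with the same core as $\lambda$ and the switched pair.

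\subsection{Arc diagrams}\label{arcs}
Regard $\xx$ and $\oo$ in $w$ as opening and closing brackets, and join matching brackets by \emph{ordinary arcs}. Join the first $2p$ unmatched letters $\oo$, two by two in consecutive order, by $p$ \emph{tail arcs}. The remaining places are \emph{free}. For the pair of $\lambda$ this defines $\Arc(\lambda)$.

The \emph{maximal} arcs are the last tail arc, and the outermost ordinary arcs to the right of all tail arcs. To \emph{remove} a maximal arc means to lower $p$ by one, respectively to replace the $\xx$ of the arc by $\oo$. This does not affect the other arcs. We write $A\xrightarrow{e}A'$ if the pair $A'$ arises from the pair $A$ by removal of a maximal arc which has $e$ free places to its left.

For example, $(1,\xx\oo\oo\xx\oo\oo\oo\xx\oo\cdots)$ has the ordinary arcs $(0,1)$, $(3,4)$, $(7,8)$ and the tail arc $(2,5)$. The maximal arcs are $(2,5)$, with $e=0$, and $(7,8)$, with $e=1$.

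These are the arc diagrams of $\operatorname{howl}(\lambda)$ in \cite{GH}, where a tail arc is drawn as issuing from a cross at the zero position. For $t=1$ the pair remembers the sign of $\operatorname{howl}(\lambda)$, so the sign condition of \cite{GH} is built into the notion of removal.

\begin{lem}\label{comb}
\begin{enumerate}
\item[(i)] $A\xrightarrow{e}A'$ if and only if $A^{\sw}\xrightarrow{e}A'^{\,\sw}$.
\item[(ii)] Let $A'$ have $\xx\oo$ at the places $j,j+1$, and let a bar denote deletion of these two letters. Then $A\xrightarrow{e}A'$ if and only if $A$ has $\xx\oo$ at $j,j+1$ and $\overline A\xrightarrow{e}\overline{A'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $(0,b)$ is an ordinary arc of $(p,\xx w')$, then it is the first tail arc of $(p+1,\oo w')$. The switch changes nothing else. It preserves free places and maximality, and commutes with removal.

(ii) If $A\xrightarrow{e}A'$, the ordinary arc $(j,j+1)$ of $A'$ is an ordinary arc of $A$ other than the removed one. Deleting or inserting $\xx\oo$ affects neither the other arcs, nor their maximality, nor the number of free places to their left.
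\end{proof}

\section{Translation functors}

\subsection{Definitions}\label{trans}
Let $\alpha_u$ be the function equal to $1$ at $u$, to $-1$ at $u+1$ and to $0$ elsewhere. If $N$ has core $c$, let $E_uN$, $F_uN$ and, for odd $M$, $\sw N$ be the summands of $V\otimes N$ with cores $c+\alpha_u$, $c-\alpha_u$ and $c$. These functors are defined on $\tF$ and on category $\mathcal O$. They are exact and preserve $\cF$. The functors $E_u,F_u$ are biadjoint, and $\sw$ is self-adjoint. The \emph{support} of $E_u$ and of $F_u$ is $\{u,u+1\}$, and that of $\sw$ is $\{0\}$. The support of a composition is the union of the supports.

The module $V\otimes\Delta(\mu)$ has a flag of the modules $\Delta(\mu+\gamma)$, with $\gamma$ running over the weights of $V$ and larger weights coming first. The functor $E_u$ keeps the terms in which some $a_i$ passes from position $u+1$ to $u$, or some $b_j$ from $u$ to $u+1$. The functor $F_u$ keeps the opposite changes. The functor $\sw$ keeps $\gamma=0$ and the terms in which a coordinate $\pm\frac12$ changes sign. This has two consequences for compositions $T,T'$ of these functors.

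\begin{itemize}
\item[(V1)] For dominant $\lambda$, the module $TL(\lambda)$ is filtered by finite-dimensional quotients of the terms in the flag of $T\Delta(\lambda)$. The highest weights of the non-zero quotients are dominant, and their diagrams have the same symbols as that of $\lambda$ outside the support of $T$.
\item[(V2)] If $T,T'$ have disjoint supports, then $\ch TT'N=\ch T'TN$ for all $N\in\tF$.
\end{itemize}
Indeed, (V2) holds for Verma modules because $T,T'$ act on different coordinates. The character of a module with core $c$ is a locally finite combination of Verma characters with core $c$, on which the functors act term by term.

\begin{prop}[Gruson--Serganova]\label{GSrules}
Below $f$ denotes the rest of a diagram, and $-\xx^0$ means $\oo$.
\begin{itemize}
\item[(T1)] Suppose that exactly one of the positions $u,u+1$ holds a core symbol $*$, and that $u>0$ or $M$ is odd. The functor $E_u$ or $F_u$ which carries $*$ to the other position is an equivalence. For $u>0$ it exchanges the two symbols and keeps the sign. For $u=0$ it acts by
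$$\st{p}{*}\oo f\leftrightarrow-\xx^p{*}f,\qquad \st{p}{*}\xx f\leftrightarrow+\xx^{p+1}{*}f.$$
\item[(T2)] Suppose that neither of $u,u+1$ holds a core symbol. Then $E_uL(\lambda)\neq0$ if and only if $u$ holds a $\xx$, the position $u+1$ is empty and, in case $u=0$ and $M$ is odd, the sign is $+$. In this case $E_uL(\lambda)$ is simple. Its diagram is obtained by changing one $\xx$ at $u$ to $\gt$ and putting $\lt$ at $u+1$. For $u>0$ the sign is kept.
\item[(T3)] If $M$ is odd and $c(0)=0$, then $\sw$ is an autoequivalence of $\tF^c$ which reverses the signs of diagrams. Thus $\sw L(\lambda)=L(\lambda^{\sw})$.
\item[(T4)] If $M$ is even, then
$$F_0L(\st{p}{>}\oo f)=L(\xx^p\gt f),\qquad F_0L(\st{p}{>}\xx f)=L(\xx^{p+1}\gt f),$$
where $L(\xx^0\gt f)$ means $L(+\oo\gt f)\oplus L(-\oo\gt f)$.
\end{itemize}
\end{prop}

See \cite[Sections 5, 6]{GS1} for (T1), and \cite[Lemma 19]{GS1}, \cite{GS2} for (T3). For (T2) and (T4) see \cite[Section 6 and Lemmas 7, 13, 14]{GS2}. On typical modules, in particular when $mn=0$, the rules follow at once from \eqref{kac}.

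\subsection{Moving the core}\label{moves}
We call the equivalences (T1) \emph{moves}. By the table in \ref{words} they preserve the type, the pair and, for even $M$, the sign. A core is \emph{$B$-clear} if it has no symbols at the positions $0,\dots,B$, except for $\gt$ at zero in type $2$. For any $B$, a sequence of moves depending only on the core makes it $B$-clear: push the core symbols to the right, beginning with the rightmost one. Up to position $B$, the letter $w_j$ then sits at position $j$ if $t=0,1$, and at position $j+1$ if $t=2$.

For such a core let $w_j$ sit at the position $u<B$. Then (T2) takes the following form, the same in all three types.
\begin{itemize}
\item[(T2$'$)] $E_uL(\lambda)\ne0$ if and only if $w_jw_{j+1}=\xx\oo$. In this case $E_uL(\lambda)=L(\overline\lambda)$, where the pair of $\overline\lambda$ is obtained by deleting these two letters. The map $\lambda\mapsto\overline\lambda$ is injective, and $\overline\lambda$ is $\sigma$-invariant if and only if $\lambda$ is.
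\end{itemize}

\begin{lem}\label{type2}
Let $c$ be a $1$-clear core of type $2$. Then $E_0$ takes the simple modules with core $c-\alpha_0$ to semisimple modules, and
$$E_0F_0L(\lambda)\cong L(\lambda)\oplus L(\lambda^{\sw})\qquad\text{for }L(\lambda)\in\tF^c.$$
\end{lem}

\begin{proof}
Let $\lambda'$ have core $c-\alpha_0$, and put $X=E_0L(\lambda')$. The dominant weights $\mu$ with core $c$ which agree with $\lambda'$ outside the positions $0,1$ form one orbit of the switch. By adjunction and (T4), the socle of $X$ is the sum of these one or two modules $L(\mu)$. By (V1), $X$ is filtered by highest weight modules, at most one for each $\mu$, with the larger $\mu$ first. The first piece is generated by the one-dimensional space $X_\mu$, so it is the summand $L(\mu)$ of the socle. If there is a second weight $\mu'$, the quotient is a highest weight module of weight $\mu'$ containing $L(\mu')$, so it is simple. Hence $X$ equals its socle. The formula now follows from (T4).
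\end{proof}

\subsection{Shrinking functors}\label{shrinkdef}
Let $c$ be a $B$-clear core of type $0$ or $1$, with $B\geq1$. The \emph{shrinking functors} on $\tF^c$ are the $E_u$ with $0\le u<B$ and, for $t=1$, also $E_0\circ\sw$. Each shrinking functor $S$ lowers atypicality by one, and has a biadjoint $S^*$ with the same support.

\begin{lem}\label{shrink}
Let $S,S'$ be shrinking functors and let $L\in\tF^c$ be simple.
\begin{itemize}
\item[(a)] $SL$ is simple or zero. If $SL\neq0$, it determines $L$.
\item[(b)] If $L$ is atypical and all its $\xx$ lie at positions less than $B$, then some shrinking functor does not kill $L$.
\item[(c)] If $S\neq S'$ and neither kills $L$, their supports are disjoint.
\item[(d)] If $S,S'$ have disjoint supports and $S'L=0$, then $S'S^*SL=0$.
\item[(e)] If $L',L''$ are non-isomorphic simple objects in the target of $S$, then $\Hom(S^*L',S^*L'')=0$.
\end{itemize}
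\end{lem}

\begin{proof}
Parts (a)--(c) are read off from (T2) and (T3). For (b) use the rightmost $\xx$. For (c) note that $E_0$ and $E_0\circ\sw$ require opposite signs, and that a position cannot be both empty and occupied. Part (d) follows from (V2).

For (e) we may take $S=E_u$, since $\sw$ is an equivalence, and we may take $L'=L(\lambda')$, $L''=L(\lambda'')$. Suppose that
$$\Hom(F_uL',F_uL'')=\Hom(E_uF_uL',L'')\neq0.$$
By (V1), $\lambda''$ occurs in the flag of $E_uF_u\Delta(\lambda')$. So the two diagrams agree outside $u,u+1$. Both have $\gt$ at $u$ and $\lt$ at $u+1$, and they have equally many $\xx$. If $u>0$ no coordinate has changed sign, and if $u=0$ the diagrams carry no sign. Hence $\lambda'=\lambda''$.
\end{proof}

\section{The $\DS$-functor}

\subsection{Basic properties}\label{DSfacts}
We use the following facts from \cite{DS}; see \cite{GHSS} for a published account, and also \cite[Theorem 2.1]{S1} for (D3).
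\begin{itemize}
\item[(D1)] $\DS_x:\tF(\fg)\to\tF(\fg_x)$ is a tensor functor commuting with $\Pi$. An exact sequence $0\to N'\to N\to N''\to0$ gives a long exact sequence
$$\cdots\to\DS_xN'\to\DS_xN\to\DS_xN''\to\Pi\DS_xN'\to\cdots.$$
\item[(D2)] An element of rank $r$ is conjugate under $SO(M)\times Sp(2n)$ to $x_1+\dots+x_r$, where $x_i$ is a root vector for one of the roots $\pm\eps_{m+1-i}-\delta_{n+1-i}$. Then $\fg_x$ is identified with the subalgebra $\osp(M-2r|2n-2r)$ built on the remaining $\eps_i,\delta_j$, and $\DS_xV$ is its natural module.
\item[(D3)] $\DS_x$ maps $\tF^c(\fg)$ to $\tF^c(\fg_x)$.
\end{itemize}
Consequently $\DS_x$ lowers atypicality by $r$, kills typical modules if $r>0$, and \emph{commutes with $E_u$, $F_u$ and $\sw$}. The labelling of the simple $\fg_x$-modules is canonical only up to $\sigma$. This is harmless, as our formulae are invariant under $\nu\mapsto\nu^\sigma$.

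For $\lambda,\nu$ with the same core put
$$\md(\lambda,\nu):=[\DS_xL(\lambda):L(\nu)].$$
It does not change when a move is applied to both weights.

\begin{lem}\label{switch}
For $t=1,2$ one has $\md(\lambda^{\sw},\nu^{\sw})=\md(\lambda,\nu)$.
\end{lem}

\begin{proof}
Make the core $1$-clear. For $t=1$ use (T3). For $t=2$ compute the multiplicity of $L(\nu)$ in $\DS_xE_0F_0L(\lambda)\cong E_0F_0\DS_xL(\lambda)$ by Lemma~\ref{type2}. This gives
$\md(\lambda,\nu)+\md(\lambda^{\sw},\nu)=\md(\lambda,\nu)+\md(\lambda,\nu^{\sw})$. Now replace $\nu$ by $\nu^{\sw}$.
\end{proof}

\section{Computation of $\DS_1(L)$ in terms of arc diagrams}\label{secmult}

In this section $x$ has rank one. By (D2) we may assume that it is a root vector for one of the roots $\pm\eps_m-\delta_n$. In view of (D3), Theorem A is the following statement.

\begin{thm}\label{mult}
Let $\lambda,\nu$ have the same core, and let $A,A'$ be their pairs. If $A\xrightarrow{e}A'$, then
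$$\md(\lambda,\nu)=\begin{cases}\pi^e&\text{if }e=0\text{ or }\lambda^\sigma\ne\lambda,\\ 2\pi^e&\text{otherwise.}\end{cases}$$
If $A'$ does not arise from $A$ by removal of a maximal arc, then $\md(\lambda,\nu)=0$.
\end{thm}

\subsection{Blocks of atypicality one}
Let $c$ be a core of type $0$ or $1$ which has atypicality one for $\fg$. We label the simple modules $L_a\in\cF$ with this core by the vertices of a rooted tree.
\begin{itemize}
\item For $t=0$ the vertices are the integers, $j$ is adjacent to $j+1$, and the root is $o=0$.
\item For $t=1$ the vertices are the $j\in\mathbb N$, with $j$ adjacent to $j+1$, together with a root $o$ adjacent only to $1$.
\end{itemize}
The module $L_j$ has $p=0$ and its only $\xx$ at the place $|j|$. For $t=0$ and $j\ne0$ its sign is that of $j$. For $t=1$ the module $L_o$ has the pair $(1,\oo\oo\cdots)$. The unique arc of $L_a$ has $e(a)$ free places to its left, where $e(j)=|j|$ and $e(o)=0$. Note that $e(a)$ has the parity of the distance from $a$ to $o$. We write $a\sim b$ for adjacent vertices.

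\begin{lem}\label{proj}
The projective cover $P_a$ of $L_a$ has socle $L_a$. Moreover, $\DS_xP_a=0$ and $\rad P_a/L_a\cong\bigoplus_{b\sim a}L_b$.
\end{lem}

\begin{proof}
Given $a$ and $b$, make the core $B$-clear for some large $B$. Let $S_a$ be the shrinking functor which does not kill $L_a$. The module $S_aL_a$ is typical, hence projective. By adjunction and Lemma~\ref{shrink}(a), the projective module $S_a^*S_aL_a$ has head and socle $L_a$, so it is $P_a$. Therefore $\DS_xP_a=S_a^*\DS_x(S_aL_a)=0$. Also $[P_a:L_b]=[S_bP_a:S_bL_b]$, and we compute this from characters.

Let $K(y,z)$ be the right side of \eqref{kac} for the weight with $a_m=y$, $b_n=z$ and the other coordinates prescribed by $c$. It is odd in $z$, and for $t=1$ also in $y$. The translation functors act on these sums by the rule of \ref{trans}, since $W$ permutes the weights of $V$ and preserves cores. Put
$$\begin{array}{lll}
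t=0:&K_j=K(j,|j|)\ \ (j\neq0),&\text{so that }\ch S_jL_j=K(j,|j|+1);\\[2pt]
t=1:&K_j=K(j+\frac12,j+\frac12),&\text{so that }\ch S_jL_j=K(j+\frac12,j+\frac32).
\end{array}$$
For $t=0$ we have $K(0,0)=0$. For $t=1$ we have $S_oL_o=S_0L_0$, $\sw K_j=K_j$ for $j>0$, and
$$\sw K_0=K_0+K(-\tfrac12,\tfrac12)+K(\tfrac12,-\tfrac12)=-K_0.$$
Applying $S_a^*$ to $\ch S_aL_a$ we get
$$\begin{array}{lll}
t=0:&\ch P_o=K_1+K_{-1},&\ch P_{\pm j}=K_{\pm j}+K_{\pm(j+1)}\quad(j>0);\\[2pt]
t=1:&\ch P_o=K_1-K_0,&\ch P_j=K_j+K_{j+1}\quad(j\ge0).
\end{array}$$
In the other direction, $E_uK_j=0$ unless $|j|\in\{u,u+1\}$. In that case it equals $\ch S_uL_u$ for $j\geq0$, and $\ch S_{-u}L_{-u}$ for $j<0$. So the coefficient of $\ch S_bL_b$ in $S_bK_j$ equals the coefficient of $K_j$ in the above formula for $\ch P_b$.

Hence $[P_a:L_b]$ is the scalar product of these expressions for $P_a$ and $P_b$, with the $K_j$ orthonormal. It is $2$ for $a=b$, $1$ for $a\sim b$, and $0$ otherwise. In particular only adjacent simple modules can extend each other. The neighbours of $a$ are pairwise non-adjacent, so $\rad P_a/L_a$ is semisimple.
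\end{proof}

\begin{lem}\label{anchor}
One has $\DS_xL_o\cong\bigoplus L(\nu)$, the sum over the one or two dominant weights $\nu$ of $\fg_x$ with core $c$.
\end{lem}

\begin{proof}
Make the core $1$-clear and write $L_o=L(\lambda)$. By \ref{roots}, the coefficients of $\eps_m$ and $\delta_n$ in $\lambda$ are zero. Let $z\in\fh$ vanish on the last two simple roots and equal $1$ on the others. Then $z\in\fg_x$, and $x$ lies in the centralizer $\fl$ of $z$. The $\lambda(z)$-eigenspace of $z$ in $L_o$ is the simple $\fl$-module of highest weight $\lambda$. It is a line, because $\lambda$ is orthogonal to the roots of $\fl$. So the $\lambda(z)$-eigenspace in $\DS_xL_o$ is also a line, and its parity is that of its $\fg_x$-weight.

The module $\DS_xL_o$ is typical, hence semisimple. The simple summand containing this line therefore has the form $L(\nu)$, and $\md(\lambda,\nu)=1$. If $\nu^\sigma\ne\nu$, then $M$ is even and $m\geq2$. The element of $O(M)$ exchanging the weight vectors of weights $\pm\eps_1$ then fixes $x$, preserves $L_o$ up to isomorphism, and exchanges $L(\nu)$ with $L(\nu^\sigma)$. So $\md(\lambda,\nu^\sigma)=1$ as well.
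\end{proof}

\subsection{Proof of Theorem~\ref{mult} in atypicality one}\label{atyp1}
Let $t=0$ or $1$. Since $\DS_xP_a=0$, (D1) gives $\DS_x(\rad P_a)\cong\Pi\DS_xL_a$. The long exact sequence for $L_a\subset\rad P_a$ becomes
$$\DS_xL_a\to\Pi\DS_xL_a\to\bigoplus_{b\sim a}\DS_xL_b\to\Pi\DS_xL_a\to\DS_xL_a.$$
All terms are typical, hence semisimple. If $\DS_xL_a$ lies in $\cF$ or in $\Pi\cF$, the two outer maps vanish, so
\begin{equation}\label{harm}
\bigoplus_{b\sim a}\DS_xL_b\cong(\Pi\DS_xL_a)^{\oplus2}.
\end{equation}
By Lemma~\ref{anchor} and induction on the distance from $o$, we get $\DS_xL_a\in\Pi^{e(a)}\cF$, and \eqref{harm} holds for every $a$. Fix $\nu$ and write $[\DS_xL_a:L(\nu)]=d_a\pi^{e(a)}$. Then
$$d_a\ge0,\qquad d_o=1,\qquad 2d_a=\sum_{b\sim a}d_b.$$
For $t=0$ the function $d$ is affine and non-negative on $\mathbb Z$, so $d\equiv1$. For $t=1$ the equations give in turn $d_1=2$, $d_0=1$, and $d_j=2$ for $j\geq2$. These are the required values.

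Let $t=2$, and make the core $1$-clear. By (T4), $F_0L(\lambda)$ is the type $0$ module $L_0$ if $e=0$, and is $L_e\oplus L_{-e}$ if $e>0$. Up to parity, $L(\nu)$ is the only simple $\fg_x$-module with its core, and $F_0L(\nu)=L(\nu')\oplus L(\nu'^{\,\sigma})$ with $\nu'\neq\nu'^{\,\sigma}$. Hence $\md(\lambda,\nu)=[\DS_xF_0L(\lambda):L(\nu')]$, which is $1$ for $e=0$ and $2\pi^e$ for $e>0$. \qed

\subsection{Proof of Theorem~\ref{mult}}
We use induction on the atypicality of $\lambda$. By \ref{atyp1} we may assume that $\nu$ is atypical. If the word of $\nu$ has no $\xx$, then $p>0$ and $t\neq0$. In this case we switch both weights, which Lemmas~\ref{switch} and \ref{comb}(i) allow. So we may assume that the word of $\nu$ has $\xx\oo$ at some places $j,j+1$.

Make the core $(j+2)$-clear, and let $u$ be the position of the $j$-th letter. By (T2$'$),
$$\md(\lambda,\nu)=[E_u\DS_xL(\lambda):E_uL(\nu)]=[\DS_xE_uL(\lambda):L(\overline\nu)].$$
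This equals $\md(\overline\lambda,\overline\nu)$ if the word of $\lambda$ has $\xx\oo$ at $j,j+1$, and is zero otherwise. The claim follows from the induction hypothesis and Lemma~\ref{comb}(ii). \qed

\subsection{Remark}\label{correction}
Theorem 8.2 in the arXiv version of \cite{GH} states that for $t=0$ the non-zero multiplicities all equal one. This agrees with Theorem~\ref{mult}, except when $e>0$ and the zero position of $\lambda$ is occupied. The multiplicity is then two. For example, take $\fg=\osp(4|4)$, $\lambda=\xx\oo\oo\xx$ and $\nu=\xx$, so that $e=1$. The functor $E_0$ turns these into the type $2$ diagrams $\gt\lt\oo\xx$ and $\gt\lt$, for which both formulae give $2\pi$. The recursions in \cite[Section 7]{GH} also give $2\pi$, so the slip lies only in the final formula. In all other cases the two statements agree.

\section{Semisimplicity of $\DS_x(L)$}

Now $x$ has arbitrary rank. We begin with a criterion that does not involve $\DS_x$.

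\begin{prop}\label{criterion}
Let $c$ be an atypical $B$-clear core of type $0$ or $1$. Let $N\in\tF^c$ be such that all $\xx$ of its composition factors lie at positions less than $B$. Assume that
\begin{itemize}
\item $SN$ is semisimple for every shrinking functor $S$;
\item the shrinking functors which do not kill $N$ have pairwise disjoint supports.
\end{itemize}
Then $N$ is semisimple.
\end{prop}

\begin{proof}
Otherwise $N$ has a subquotient $X$ which is a non-split extension
$$0\to L_2\to X\to L_1\to0$$
of simple modules. By exactness, $X$ satisfies both assumptions.

Suppose that $SL_1\ne0$. The surjection $SX\to SL_1$ has a section. By adjunction, it gives a map $S^*SL_1\to X$ whose composition with $X\to L_1$ is non-zero. This map is onto, because $X$ does not split. Dually, if $SL_2\neq0$, then $X$ embeds in $S^*SL_2$.

By Lemma~\ref{shrink}(b) there are $S,S'$ with $SL_1\neq0$ and $S'L_2\neq0$. We claim that $S'L_1\neq0$. This is clear if $S=S'$. If $S\ne S'$, their supports are disjoint. Since $L_2$ is a subquotient of $S^*SL_1$, we have $S'S^*SL_1\neq0$, and the claim follows from Lemma~\ref{shrink}(d).

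So $S'$ kills neither factor, and we obtain a non-zero map
$$S'^*S'L_1\twoheadrightarrow X\hookrightarrow S'^*S'L_2.$$
By Lemma~\ref{shrink}(e) and (a), $L_1\cong L_2$. This is impossible, since simple modules have no self-extensions.
\end{proof}

\begin{thm}\label{ss}
If $L\in\tF(\fg)$ is simple, then $N=\DS_xL$ is semisimple.
\end{thm}

\begin{proof}
We use induction on the atypicality of $L$, treating the types $0,1$ before type $2$ at each step. If $N$ is typical or zero, there is nothing to prove.

Let $t=0$ or $1$. Take $B\geq1$ larger than the place of every $\xx$ in the words of the composition factors of $N$, and make the core $B$-clear by moves. For each shrinking functor $S$, the module $SL$ is zero or simple of smaller atypicality. So $SN\cong\DS_x(SL)$ is semisimple. If $SN\neq0$, then $SL\neq0$, and by Lemma~\ref{shrink}(c) such functors have pairwise disjoint supports. Proposition~\ref{criterion} applies.

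Let $t=2$, and make the core $1$-clear. By (T4), $F_0L$ is semisimple of type $0$ and has the same atypicality as $L$. So $F_0N\cong\DS_x(F_0L)$ is semisimple, and by Lemma~\ref{type2} so is $E_0F_0N$. Since $F_0$ kills no simple module with this core, the unit $N\to E_0F_0N$ is injective. Hence $N$ is semisimple.
\end{proof}

\subsection{The sign $\dex$}\label{dex}
Let $s$ be the sum of the places of the letters $\xx$ in the word of $\lambda$, and put
$$\dex(\Pi^iL(\lambda))=(-1)^{i+s}.$$
This is the function of \cite{G1}, \cite{GH}, written in terms of words.

Removal of a maximal arc changes $s$ by $e$ modulo $2$. Indeed, for a tail arc $s$ is unchanged and $e=0$. For an ordinary arc starting at the place $j$, the sum drops by $j$. The $j$ places to its left consist of $e$ free places and both ends of some arcs. So Theorem A shows that, for $x$ of rank one, all composition factors of $\DS_xL$ have the same $\dex$ as $L$.

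\subsection{Proof of Theorem B}\label{proofB}
Part (i) is Theorem~\ref{ss}. For $r=1$, part (i) and Theorem A show that $\DS_xL$ does not depend on $x$. We prove by induction on $r\geq1$ that $\DS_xL$ is isomorphic to the $r$-th iterate of $\DS_1$ applied to $L$. By \ref{dex}, all factors of this iterate have the same $\dex$ as $L$, so it is pure.

Let $r>1$. Using (D2), write $x=y+x_r$ with $y=x_1+\dots+x_{r-1}$. Then $x_r$ has rank one in $\fg_y$, and $(\fg_y)_{x_r}=\fg_x$. Let $h\in\fh$ satisfy $\delta_{n+1-r}(h)=-1$ and be annihilated by all other $\delta_j$ and all $\eps_i$. Then $h$ commutes with $y$ and $\fg_x$, and $[h,x_r]=x_r$.

The eigenvalues of $h$ define a finite filtration of the complex $(L,\,y+x_r)$ by $\fg_x$-submodules. Its spectral sequence has first page $\DS_yL$ and second page $\DS_{x_r}(\DS_yL)$, and it converges to $\DS_xL$. The differentials are odd maps of $\fg_x$-modules. By induction the second page is the $r$-th iterate of $\DS_1$, so it is pure, and all further differentials vanish. Hence $\DS_xL$ and $\DS_{x_r}(\DS_yL)$ have the same composition factors. Both are semisimple by (i), so they are isomorphic. This proves (iii) and purity. By (D1) and induction on length, it also shows that $\DS_x(\cF_+(\fg))\subset\cF_+(\fg_x)$.

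For the remaining claim in (ii) it suffices, by (iii), to take $r=1$. Given $\nu$, keep its core and change a letter $\oo$ far to the right in its word to $\xx$. This gives a dominant weight $\lambda$ of $\fg$ with one more maximal arc. By Theorem A and (i), each of $L(\nu)$, $\Pi L(\nu)$ is a summand of $\DS_xL(\lambda)$ or of $\DS_x\Pi L(\lambda)$, and $\dex$ is preserved. \qed

\end{document}
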